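\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\def\bm#1{\mathbf{#1}}
\def\A{\mathsf{a}}
\def\C{\mathsf{C}}

\begin{document}

\title{Exact low-density lifetime of the repulsive polaron near an orbital Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the decay rate of the repulsive polaron on the BEC side of an orbital Feshbach resonance to leading order in the density, without the ladder approximation. As the detuning $\delta$ between the two channels grows, the rate in units of the Fermi energy $E_F$ falls in two steps: from order $(k_Fa)^2$ to $(k_Fa)^4$ at $\delta=E_F/2$, and to $(k_Fa)^6$ at $\delta=E_F$. The second threshold, where the spin-exchange decay vanishes with a sixth power, is absent from the ladder theory. Beyond it, the lifetime is limited by three-body recombination. Although the three-body problem has several coupled channels and scattering lengths, we show that its threshold recombination rate is an explicit polynomial in these lengths. This gives the maximal lifetime in closed form. For the parameters of $^{173}$Yb, the lifetime is several times shorter than the previous estimate, and parametrically longer than the inverse ladder linewidth.
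\end{abstract}
\maketitle

\section{Introduction}

The orbital Feshbach resonance (OFR) makes the interaction between the $^1S_0$ ($|g\rangle$) and $^3P_0$ ($|e\rangle$) states of $^{173}$Yb tunable~\cite{ofr,hofer,pagano}. With two nuclear spin states, a spin-exchange interaction couples an open channel $(g\downarrow,e\uparrow)$ to a closed channel $(g\uparrow,e\downarrow)$, and a magnetic field controls the detuning $\delta$ between them. Since $\delta$ can be as small as the Fermi energy $E_F$, the closed channel takes part in the many-body physics.

A clear example is the repulsive polaron formed by an $e\uparrow$ impurity in a Fermi sea of $g\downarrow$ atoms. Deng {\it et al.}~\cite{deng} predicted that its lifetime is non-monotonic in $\delta$, with a maximum near $\delta=E_++E_F/2$, where $E_+$ is the polaron energy. They used the ladder approximation, and modeled the decay to lower states by multiplying the open-channel pair propagator by $1-Z_+$, with $Z_+$ the residue. The same prescription was later applied to backgrounds with several Fermi surfaces~\cite{chen}, and the polaron was observed in two dimensions~\cite{oppong}. Adlong {\it et al.}~\cite{adlong} then reproduced the measured Rabi damping with a one-particle-hole ansatz. For a single channel in three dimensions, with scattering length $a$ and Fermi wave vector $k_F$, they found a zero-temperature width proportional to $(k_Fa)^4$. Reference~\cite{review} points out, however, that this weak-coupling damping comes from omitting the mean-field shift of the final states.

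All these calculations keep a single hole in the Fermi sea, and so leave out three-body recombination. For a single channel, recombination accounts for the measured population decay at weak coupling~\cite{scazza}, and its rate is known from Petrov's exact solution~\cite{petrov}. That solution, like its bosonic counterpart~\cite{mora}, uses the presence of only one scattering length, and does not apply to coupled channels. Three atoms near an OFR have been studied in a trap~\cite{laird}, but we know of no calculation of their recombination rate, or of any controlled value for the maximal polaron lifetime.

In this work, we obtain the decay rate at leading order in the density, with no truncation in the number of holes. We show that the closed channel stays open up to $\delta=E_++E_F$, and derive the threshold law there. Our central result is an exact formula for the multichannel recombination rate, Eq.~(\ref{W}), which gives the lifetime maximum through Eqs.~(\ref{G0}) and (\ref{W1}). The formula also covers the interactions of the closed-channel atoms with the Fermi sea, which Ref.~\cite{deng} omits, and extends to first order in the effective ranges.

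Section~\ref{sec_model} introduces the model and the expansion. We treat the decay into free atoms in Sec.~\ref{sec_soft}, set up the three-body problem in Sec.~\ref{sec_stm}, and solve for its rate in Sec.~\ref{sec_exact}. The maximal lifetime is given in Sec.~\ref{sec_life}. In Sec.~\ref{sec_global}, we bound the rate up to the resonance when the singlet interaction alone is present. Section~\ref{sec_sum} is a summary.

\section{Model and low-density expansion}\label{sec_model}

We set $\hbar$, the atomic mass and the volume to one. The Hamiltonian is
\begin{align}\label{H}
H={}&H_{\rm kin}+\frac{\delta}{2}(N_{g\uparrow}+N_{e\downarrow})
+\int d^3r\Big[\sum_\pm\frac{U_\pm}{2}A_\pm^\dagger A_\pm\nonumber\\
&+n_{g\downarrow}(U_g n_{g\uparrow}+U_e n_{e\downarrow})\Big],
\end{align}
where $A_\pm=\psi_{e\downarrow}\psi_{g\uparrow}\mp\psi_{e\uparrow}\psi_{g\downarrow}$, and $n_{j\sigma}$ and $N_{j\sigma}$ are densities and atom numbers. The contact couplings $U_\pm$, $U_g$ and $U_e$ are renormalized to the scattering lengths $a_\pm$, $b_g$ and $b_e$. We take these to be non-negative, with $a\equiv a_+$ the largest, and define
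\begin{equation}
\bar a=\frac{a_++a_-}{2},\quad a_x=\frac{a_+-a_-}{2},\quad \eta=\frac{\delta}{E_F}.
\end{equation}
The model of Ref.~\cite{deng} has $b_g=b_e=0$, which we abbreviate as $b=0$. Nuclear-spin symmetry in the real atom requires $b_e=a_-$, while $b_g$ is the ground-state scattering length.

We consider an impurity at rest at zero temperature, in a Fermi sea of density $n=k_F^3/6\pi^2$. The decay rate $\Gamma$ is defined by the pole $E_+-i\Gamma/2$ of its Green's function. We expand in $k_Fa$ at fixed ratios of the scattering lengths, and assume $|\delta|a^2\ll1$ until Sec.~\ref{sec_global}.

The expansion is the standard one for a dilute gas~\cite{hammer}. Soft momenta, of order $k_F$ or $\sqrt{|\delta|}$, are treated perturbatively, with vertices equal to $4\pi$ times the scattering lengths. Hard momenta, of order $1/a$, are summed to all orders into local few-body vertices. Such a vertex has an imaginary part only if the soft atoms can turn into a real hard state. Its contribution to the decay is the vacuum rate coefficient times the corresponding local correlation function~\cite{bhl}.

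Two soft atoms cannot form a dimer, by energy and momentum conservation. Three can, and the leading operators that annihilate them are
\begin{equation}\label{ops}
\psi_{e\uparrow}\psi_{g\downarrow}\nabla\psi_{g\downarrow},\qquad
\psi_{g\uparrow}\psi_{e\downarrow}\psi_{g\downarrow}.
\end{equation}
By dimensional analysis, their rate coefficients scale as $a^6$ and $a^4$. The second acts only on the closed-channel component of the polaron, whose weight is of order $(k_Fa_x)^2$. Both therefore contribute to $\Gamma/E_F$ at order $(k_Fa)^6$. Operators with more gradients or fields enter at higher order. Below, ``exact'' refers to the leading coefficient of this expansion, whose convergence we do not address.

\section{Decay into free atoms}\label{sec_soft}

We first identify the allowed soft final states. Let $E_{g\uparrow}$ and $E_{e\downarrow}$ be the energy shifts of the closed-channel atoms at rest in the Fermi sea. We include these and $E_+$ in the unperturbed Hamiltonian, and subtract them in the perturbation. At each order, the soft part of $\Gamma$ is then a sum over final states that conserve the dressed energy.

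An open-channel final state consists of a polaron and particle-hole pairs. It lies above the polaron at rest, so it contributes at no order. To see how the ladder width disappears, consider the second-order self-energy with a shift $E_s$ in the internal impurity line. The low-energy density of particle-hole pairs with momentum $Q$ and energy $\nu>0$ is $\nu/4\pi^2Q$. Setting $\nu=\omega-E_s-Q^2/2$ and integrating over $\bm Q$ gives
\begin{equation}\label{ladder}
-2\,{\rm Im}\Sigma(0,\omega)\simeq\frac{2\bar a^2}{\pi}(\omega-E_s)^2\theta(\omega-E_s).
\end{equation}
The ladder approximation has $E_s=0$ and $\omega\simeq4\pi\bar an$. This gives $16(k_F\bar a)^4E_F/9\pi^3$, twice the half-width of Ref.~\cite{adlong}. The diagrams with mean-field insertions are of the same order, and cancel it, as anticipated in Ref.~\cite{review}.

A closed-channel final state has one atom fewer in the Fermi sea, and its lowest energy is $\delta+E_{g\uparrow}+E_{e\downarrow}-E_F$. Soft decay thus stops at
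\begin{equation}\label{thr}
\delta_*=E_F+E_+-E_{g\uparrow}-E_{e\downarrow},
\end{equation}
which is $E_++E_F$ for $b=0$. The ladder threshold $E_++E_F/2$ is lower because a single hole at the Fermi surface leaves the pair with a recoil energy $E_F/2$. An additional particle-hole pair can absorb the recoil at no cost. To leading order, the two thresholds are $\eta=1/2$ and $\eta=1$.

For $\eta<1/2$, one collision suffices. The golden rule gives $\Gamma_2=8\pi a_x^2\sum_{q<k_F}{\rm Re}\sqrt{q^2/4-\delta}$, or
\begin{align}\label{G2}
\frac{\Gamma_2}{E_F}=\frac{(k_Fa_x)^2}{\pi}\Big[&(1-\eta)\sqrt{1-2\eta}\nonumber\\
&-2\eta^2\ln\frac{1+\sqrt{1-2\eta}}{\sqrt{2|\eta|}}\Big].
\end{align}
This is the dilute limit of the closed-channel decay found in Ref.~\cite{deng}.

For $1/2<\eta<1$, the leading final state has two holes $\bm q_{1,2}$, a majority particle $\bm k$, and closed-channel atoms $\bm p_g$ and $\bm p_e$, with $\bm k=\bm q_1+\bm q_2-\bm p_g-\bm p_e$. The extra particle-hole pair is created by the impurity before the spin exchange, or by either product after it. The amplitude is $M=16\pi^2a_x[m(\bm q_1,\bm q_2)-m(\bm q_2,\bm q_1)]$, where
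\begin{align}
m(\bm q_1,\bm q_2)={}&\frac{\bar a}{\bm k\cdot\bm q_2-k^2}
+\frac{b_g}{\bm q_1\cdot\bm p_e-p_e^2-\delta}\nonumber\\
&+\frac{b_e}{\bm q_1\cdot\bm p_g-p_g^2-\delta}.
\end{align}
With $\delta_D$ the Dirac function, the rate is
\begin{align}\label{G3}
\Gamma_4=\pi\sum_{\bm q_1\bm q_2\bm p_g\bm p_e}|M|^2\,
\delta_D\Big(&\frac{q_1^2+q_2^2-k^2}{2}\nonumber\\
&-\frac{p_g^2+p_e^2}{2}-\delta\Big),
\end{align}
with $q_{1,2}<k_F<k$. It is of order $(k_Fa)^4E_F$.

We evaluate Eq.~(\ref{G3}) for small $\Delta=E_F-\delta$, setting $k_F=1$. The three majority momenta lie within $O(\Delta)$ of the Fermi surface, and $p_{g,e}=O(\sqrt\Delta)$. Hence $\bm q_1$ and $\bm q_2$ make an angle $2\pi/3$, the vector $\bm q_{12}=\bm q_1-\bm q_2$ has length $\sqrt3$, and every denominator in $m$ tends to $-1/2$. The constant terms cancel by antisymmetry, as in the decay of a polaron into a molecule~\cite{bruun}, leaving
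\begin{equation}
M\simeq-64\pi^2a_x\,\bm q_{12}\cdot[(\bar a+b_e)\bm p_g+(\bar a+b_g)\bm p_e].
\end{equation}
After averaging over orientations, $d^3q_1d^3q_2\to8\pi^2dq_1dq_2dk$. These three integrals give $(\Delta-\epsilon)^2/2$, where $\epsilon=(p_g^2+p_e^2)/2<\Delta$. Using $\int d^3p_gd^3p_e\,p_g^2(\Delta-\epsilon)^2/2=\pi^3\Delta^6/30$, we find for $\eta\to1^-$
\begin{equation}\label{six}
\frac{\Gamma_4}{E_F}\simeq\frac{k_F^4a_x^2[(\bar a+b_g)^2+(\bar a+b_e)^2]}{120\pi^2}(1-\eta)^6.
\end{equation}
For $\eta>1$, only recombination remains.

\section{Three-body formalism}\label{sec_stm}

The rate coefficients of the operators~(\ref{ops}) are set by hard momenta, so we may compute them in vacuum at $\delta=0$. There are four ways to choose an interacting pair and a spectator:
\begin{align*}
&1:\ (g\downarrow,e\uparrow)+g\downarrow, &&2:\ (g\uparrow,e\downarrow)+g\downarrow,\\
&3:\ (g\uparrow,g\downarrow)+e\downarrow, &&4:\ (e\downarrow,g\downarrow)+g\uparrow.
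\end{align*}
In this basis, the scattering lengths and the signs for exchanging the spectator form the matrices
\begin{equation}
\A=\begin{pmatrix}\bar a&a_x&0&0\\a_x&\bar a&0&0\\0&0&b_g&0\\0&0&0&b_e\end{pmatrix},\
\C=\begin{pmatrix}1&0&0&0\\0&0&-1&-1\\0&-1&0&-1\\0&-1&-1&0\end{pmatrix}.
\end{equation}
The sign of $a_x$ is a phase convention. The four amplitudes $F(\bm p)$, with $\bm p$ the spectator momentum, obey the Skorniakov--Ter-Martirosian equation~\cite{stm}
\begin{equation}\label{STM}
F(\bm p)=4\pi t(\kappa)\Big[F_{\rm in}(\bm p)+\sum_{\bm q}\frac{\C F(\bm q)}{p^2+q^2+\bm p\cdot\bm q-E}\Big],
\end{equation}
where $t(\kappa)=(1-\kappa\A)^{-1}\A$ and $\kappa=\sqrt{3p^2/4-E-i0}$.

For an incoming open-channel state with majority momenta $\bm q_{1,2}$, we have $F_{\rm in}=e_1(\delta_{\bm p,\bm q_1}-\delta_{\bm p,\bm q_2})$, with $e_1=(1,0,0,0)$. For three distinguishable atoms at rest, $F_{\rm in}=e_0\delta_{\bm p,0}$, with $e_0=(0,1,1,1)$. Define $v_l=\C\A e_l$. Iterating once and letting the incoming momenta tend to zero replaces $F_{\rm in}$ by $-4\pi v_1\bm q_{12}\cdot\bm p/p^4$ or by $4\pi v_0/p^2$. These sources have angular momentum $l=1$ and $l=0$.

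We now put $E=0$ and $F=16\pi^2Y_l\,h(\kappa)/p^2$, with $Y_0=1$ and $Y_1=-\frac{\sqrt3}{2}\bm q_{12}\cdot\hat{\bm p}$. The angular integration gives
\begin{align}
h&=t\phi,\qquad\phi=v_l\kappa^{-l}+(-1)^l\kappa\,\C K_lh,\label{heq}\\
(K_lh)(\kappa)&=\frac{4}{\sqrt3\pi}\int_0^\infty\frac{d\kappa'}{\kappa'}
Q_l\Big(\frac{\kappa}{\kappa'}+\frac{\kappa'}{\kappa}\Big)h(\kappa'),\label{K}
\end{align}
where $Q_l$ is the Legendre function of the second kind. The kernel is positive and symmetric. As in the single-channel problem~\cite{petrov}, powers are eigenfunctions: $K_l\kappa^s=\mu_l(s)\kappa^s$ for $|{\rm Re}\,s|<l+1$, with the even functions
\begin{align}
\mu_0(s)&=\frac{4\sin(\pi s/6)}{\sqrt3\,s\cos(\pi s/2)},\nonumber\\
\mu_1(s)&=\mu_0(s+1)+\mu_0(s-1).
\end{align}
We will need the matrix $\Lambda_l(s)=1+(-1)^l\mu_l(s)\C$ and the numbers
\begin{align}
\lambda_0&=1-\mu_1(0)=\frac73-\frac{8}{\sqrt3\pi}\approx0.8631,\nonumber\\
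\lambda_1&=1-\mu_1(1)=2-\frac{2\pi}{3\sqrt3}\approx0.7908.
\end{align}

Each nonzero eigenvalue $1/\kappa_j$ of $\A$, with unit eigenvector $u_j$, gives a dimer of binding energy $\kappa_j^2$. The residue of $4\pi t$ in the energy is $8\pi\kappa_ju_ju_j^T$. The amplitude to form this dimer is therefore $\sqrt{8\pi\kappa_j}\,4\pi Y_l\,u_j\cdot\phi/p^2$ at $\kappa=\kappa_j$, and the golden-rule phase-space factor is $2p/3\pi$. The total recombination rates of the two incoming states are
\begin{align}
w_1&=8\sqrt3\pi^2q_{12}^2W_1,\qquad w_0=32\sqrt3\pi^2W_0,\label{w}\\
W_l&=\sum_j|u_j\cdot\phi(\kappa_j)|^2/\kappa_j^2.\label{Wdef}
\end{align}

\section{Exact recombination rate}\label{sec_exact}

Since $\A$ and $\C$ do not commute, Eq.~(\ref{heq}) does not reduce to single-channel problems. We can nevertheless find $W_l$ without finding $h$. The idea is to continue the familiar rotation of the momentum contour~\cite{hs} through a full angle $\pi$. This reverses all the scattering lengths, which removes every dimer and makes the solution real.

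We work in the range of $\A$, where $h$ lies, and require that $\Lambda_l(i\tau)\geq\Lambda_{\min}>0$ there for all real $\tau$. This is the condition for the absence of the Efimov effect. For $l=1$ it always holds, because $|\mu_1(i\tau)|\leq\mu_1(0)<0.14$ and $\|\C\|=2$. For $l=0$ it holds when $b=0$, because $\mu_0(i\tau)>0$ and $\C$ restricted to channels 1 and 2 is non-negative. The physical solution is the one that decays at large $\kappa$. Equation~(\ref{heq}) reads
\begin{equation}\label{op}
[(\kappa\A)^{-1}-\hat\Lambda]h=v_l\kappa^{-l-1},\quad\hat\Lambda=1+(-1)^l\C K_l.
\end{equation}

Consider first small $\kappa$. The kernel falls off as $(\kappa_</\kappa_>)^{l+1}$, so $K_l$ acts term by term on powers up to $\kappa^l$, and maps a remainder $O(\kappa^{l+1})$ to $O(\kappa^{l+1}\ln\kappa)$. Iterating Eq.~(\ref{op}) gives
\begin{align}
h(\kappa)&=\sum_{n=-l}^{l+1}h_n\kappa^n+O(\kappa^{l+2}\ln\kappa),\label{series}\\
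h_{-l}&=\A v_l,\qquad h_{n+1}=\A\Lambda_l(n)h_n.\label{rec}
\end{align}
All these coefficients are real.

Next, take $\kappa=\rho e^{-i\theta}$ with $0<\theta<2\pi$. The operator $\hat\Lambda$ depends only on ratios of momenta, and is the same on every ray. On $L^2(d\rho/\rho)$, the Mellin transform turns it into multiplication by $\Lambda_l(i\tau)$. After multiplication by $-ie^{-i\theta/2}$, the operator in Eq.~(\ref{op}) has the Hermitian part
\begin{equation}
\sin\frac\theta2\,[(\rho\A)^{-1}+\hat\Lambda]\geq\Lambda_{\min}\sin\frac\theta2>0.
\end{equation}
It is therefore invertible, with an inverse analytic in $\theta$. To make the source square integrable, subtract from $h$ a real rational function that reproduces the terms $n\leq1$ of Eq.~(\ref{series}), decays at infinity, and has its other poles on the positive axis. There is then a unique solution on each ray.

An imaginary shift of $\theta$ is a rescaling of $\rho$, so these solutions form one analytic function $h(\kappa)$. Since $Q_l(z+1/z)$ is analytic for $|\arg z|<\pi/3$, Eq.~(\ref{heq}) continues $\phi$ to the positive axis. The limit $\theta\to0^+$ is the outgoing solution. At $\theta=\pi$ the equation is real, and by uniqueness so is $h$.

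Now integrate along a ray, starting from a small complex $\varepsilon$. By Eq.~(\ref{series}),
\begin{align}\label{I}
I(\varepsilon)&\equiv\int_\varepsilon^\infty\frac{d\kappa}{\kappa^{l+2}}\,v_l\cdot h(\kappa)\nonumber\\
&=P(1/\varepsilon)-v_l\cdot h_{l+1}\ln\varepsilon+D+o(1),
\end{align}
where $P$ is a real polynomial with no constant term. By Cauchy's theorem, $D$ is the same on all rays. At $\theta=\pi$, the integral is real and $\ln\varepsilon=\ln|\varepsilon|-i\pi$. Hence
\begin{equation}\label{ImD1}
{\rm Im}D=-\pi\,v_l\cdot h_{l+1}.
\end{equation}

On the positive axis, ${\rm Im}D$ is the limit of ${\rm Im}I$. We use the complex conjugate of Eq.~(\ref{heq}) to write the integrand as
\begin{equation}
\frac{\phi^\dagger t\phi}{\kappa^2}-(-1)^l\frac{(K_lh)^\dagger\C h}{\kappa}.
\end{equation}
The imaginary part of the second term integrates to zero, because $\C$ and the kernel are real and symmetric. The integrals involved converge at the origin, since ${\rm Im}\,h=O(\kappa^{l+2}\ln\kappa)$. In the first term, $t=\sum_ju_ju_j^T/(\kappa_j-\kappa+i0)$, so that ${\rm Im}D=-\pi W_l$. Comparison with Eq.~(\ref{ImD1}) gives $W_l=v_l\cdot h_{l+1}$. Using Eq.~(\ref{rec}) and $\Lambda_l(-1)=\Lambda_l(1)$, we arrive at
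\begin{equation}\label{W}
W_l=h_0^T\Lambda_l(0)h_0,\quad
h_0=\begin{cases}\A\C\A e_0,&l=0,\\ \A\Lambda_1(1)\A\C\A e_1,&l=1.\end{cases}
\end{equation}
The rate summed over all dimers is thus a polynomial in the scattering lengths, although the three-body problem has been treated to all orders.

For $l=1$, the argument extends to first order in the effective ranges. These add $\mathsf r\kappa^2/2$ to $t^{-1}$, with $\mathsf r$ a real symmetric matrix. The change in $h$ obeys Eq.~(\ref{op}) with the source $-\mathsf r\kappa h/2$. As $2\mu_1(1)<1$, the matrix $\Lambda_1(s)$ is invertible in a strip wider than $|{\rm Re}\,s|\leq1$. Therefore $h$ decays with a power larger than one, and the new source is square integrable at infinity. The rotation and the flux identity hold as before, while the recursion~(\ref{rec}) gains the term $-\A\mathsf rh_{n-1}/2$. This gives
\begin{equation}\label{range}
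W_1\to W_1-h_0^T\mathsf r\,h_{-1}.
\end{equation}

The single-channel case provides two checks. For $a_+=a_-=a$, we get $W_1=\lambda_0\lambda_1^2a^6-\lambda_1a^5r$. At $r=0$, the number of events per unit time and volume is $16\sqrt3\pi^2\lambda_0\lambda_1^2a^6\bar\epsilon\,n^2n_{\rm imp}$, where $\bar\epsilon$ is the mean kinetic energy of the majority atoms. The prefactor is $147.6$, in agreement with Petrov's value $148$~\cite{petrov}. Moreover, $8\sqrt3\pi W_1$, including the range term, equals the coefficient of the logarithm in the scattering hypervolume of Ref.~\cite{zwt} at vanishing $p$-wave interactions. That coefficient was derived in coordinate space, and checks the recursion independently.

\section{Maximal lifetime of the repulsive polaron}\label{sec_life}

We now sum Eq.~(\ref{w}) over the pairs of atoms in the Fermi sea. The two partial waves do not interfere in the total rate. For $l=1$, the unperturbed state suffices, and $\langle q_{12}^2\rangle=6k_F^2/5$.

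For $l=0$, we need the polaron to first order. A hole $\bm q$ is accompanied by a closed-channel pair with the relative wave function $-a_xe^{-\kappa_qr}/r$, where $\kappa_q=\sqrt{\delta-q^2/4}$. Consider the amplitude to find this pair and a majority atom at one point, leaving holes $\bm q_1$ and $\bm q_2$. The $1/r$ terms cancel by antisymmetry, and the amplitude is $a_x(\kappa_{q_1}-\kappa_{q_2})$. For $\eta>1$, we thus have
\begin{align}
\Gamma&=\frac12\sum_{\bm q_1\bm q_2}\big[w_1+a_x^2(\kappa_{q_1}-\kappa_{q_2})^2w_0\big]\nonumber\\
&=\Gamma_0\Big[1+\frac{20a_x^2W_0}{3W_1}V(\eta)\Big],\label{Grec}\\
\Gamma_0&=\frac{4\sqrt3}{15\pi^2}\,k_F^6W_1E_F.\label{G0}
\end{align}
Here $V(\eta)$ is the variance of $\kappa_q/k_F$ over the Fermi sphere. It decreases from $V(1/2)=1/10-(3\pi/32)^2\approx0.013$, and tends to $3/(1400\eta)$ at large $\eta$. Equations~(\ref{G2}), (\ref{G3}) and (\ref{Grec}) give the leading decay rate in the three ranges of $\eta$.

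For the Hamiltonian of Ref.~\cite{deng}, Eq.~(\ref{W}) becomes
\begin{align}
W_1&=\bar a^2\big[\lambda_0(\lambda_1\bar a^2+a_x^2)^2+(1+\lambda_1)^2\bar a^2a_x^2\big],\label{W1}\\
W_0&=a_x^2\big[(3-\lambda_1)\bar a^2+a_x^2\big].
\end{align}
With the values used there, $a_+=1900a_0$ and $a_-=219.5a_0$ ($a_0$ is the Bohr radius), we find $W_1=0.1131a_+^6$, $W_0=0.1727a_+^4$, and
\begin{equation}\label{Yb}
\Gamma_0=5.29\times10^{-3}(k_Fa_+)^6E_F.
\end{equation}
The second term of Eq.~(\ref{Grec}) is $1.99V(\eta)$, below $3\%$. The lifetime therefore has a plateau at $1/\Gamma_0$.

For $b=0$, this plateau is a maximum, because the rate rises again at larger $\delta$. Only the open-channel element of $t$ enters Eq.~(\ref{heq}) in this case. A finite detuning replaces $\bar a$ in the source by the open-channel scattering length $a_s=\bar a+a_x^2\sqrt\delta/(1-\bar a\sqrt\delta)$. It also changes $t$ by a term of order $a^2(\sqrt{\kappa^2+\delta}-\kappa)$. Integrated over $\kappa$, the latter gives only a relative correction of order $a^2\delta\ln(a^2\delta)$. For $E_F\ll\delta\ll1/a^2$, we obtain
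\begin{equation}
\frac{\Gamma}{\Gamma_0}\simeq1+\frac{a_x^2W_0}{70W_1\eta}+\frac{k_Fa_x^2}{\bar a}\sqrt{2\eta}.
\end{equation}
The minimum lies at $\eta_m=(\sqrt2\,\bar aW_0/70k_FW_1)^{2/3}$, and its value tends to $\Gamma_0$ as $k_Fa\to0$. For $^{173}$Yb, $\eta_m=(0.017/k_Fa_+)^{2/3}$ is large only at extremely low density. At practical densities, the position of so flat a maximum depends on higher-order terms.

We can now compare with the earlier theories. At low density and for $\eta>1/2$, the prescription of Ref.~\cite{deng} multiplies the ladder width found below Eq.~(\ref{ladder}) by
\begin{equation}
1-Z_+=\frac{2}{\pi^2}(k_F\bar a)^2+2\pi a_x^2\sum_{q<k_F}\frac{1}{\kappa_q}.
\end{equation}
The first term is the single-channel result~\cite{scazzarev}. The second is the norm of the closed-channel component, which falls from $(k_Fa_x)^2/2$ to zero as $\eta$ grows. The prescription thus has the correct power of the density. Its coefficient, however, lies between $8.9\times10^{-4}$ and $3.5\times10^{-4}$, which is $6$ to $15$ times smaller than in Eq.~(\ref{Yb}). The unmodified ladder width, $5.5\times10^{-3}(k_Fa_+)^4E_F$, is too large by a factor of about $(k_Fa_+)^{-2}$.

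Finally, we restore $b_e=a_-$ and $b_g=199.4a_0$~\cite{kitagawa}. The $l=0$ channel then has an Efimov effect, and $W_0$ depends on a three-body parameter. Its contribution vanishes as $1/\eta$, and the plateau value $\Gamma_0$ remains universal. We find
\begin{align*}
h_{-1}&=(0.3111,\,0.2467,\,-0.0464,\,-0.0511)\,a_+^2,\\
h_0&=(0.2373,\,0.2350,\,-0.0006,\,-0.0011)\,a_+^3,
\end{align*}
so that $W_1=0.1037a_+^6$, and the coefficient in Eq.~(\ref{Yb}) becomes $4.85\times10^{-3}$. With the effective range $r_+\approx216a_0$~\cite{hofer}, Eq.~(\ref{range}) lowers it to $4.2\times10^{-3}$. The other ranges have negligible weight. This corresponds to an intrinsic lifetime of about $24\,{\rm s}\times(10^{12}\,{\rm cm}^{-3}/n)^{8/3}$. For the real atom the number is an estimate, since $a_-$ and $b_g$ are comparable to the range of the potential, and corrections of relative order $k_Fa_+$ are not included.

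\section{Detunings up to the resonance}\label{sec_global}

It remains to ask whether a longer lifetime occurs at $\delta\sim1/a^2$. We exclude this for $a_-=b=0$, the limit suggested by the large value of $a_+$ in $^{173}$Yb. We set $a_+=1$ and $\sigma=\sqrt\delta/2$, so that the resonance is at $\sigma=1$. For $\delta\gg E_F$ and $k_Fa_s\ll1$, only the $l=1$ process contributes at leading order. Equation~(\ref{heq}) is then scalar, with $\C=1$, $v_1=a_s=1/(2-2\sigma)$, and
\begin{equation}
t=\frac{1}{2-\xi}=\frac{\zeta}{\kappa_b-\kappa},\qquad\zeta=\frac12+\frac{\sigma^2}{\xi}.
\end{equation}
Here $\xi=\kappa+\sqrt{\kappa^2+\delta}$ and $\kappa_b=1-\sigma^2$. For ${\rm Re}\,\kappa>0$ we have $|\xi|\geq2\sigma$, so that $|\zeta-1/2|\leq\sigma/2$ and $|\zeta|\leq1$. At the pole, $\zeta=(1+\sigma^2)/2$. With $R_\sigma=\kappa_b\phi(\kappa_b)/a_s$, Eq.~(\ref{Wdef}) becomes
\begin{equation}\label{Wsig}
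W_1(\sigma)=\frac{1+\sigma^2}{2}\,\frac{a_s^2}{\kappa_b^4}|R_\sigma|^2.
\end{equation}
Equation~(\ref{W1}) gives $|R_0|^2=(1+\lambda_0)(1+\lambda_1)^2/8$, or $|R_0|=0.864$.

To compare $R_\sigma$ with $R_0$, let $y=\kappa/\kappa_b$ and $f_\sigma=\kappa_b\kappa h/a_s$, and define $Lf=yK_1(f/y)$. Then
\begin{equation}\label{feq}
f_\sigma=\frac{\zeta}{1-y}(1-yLf_\sigma),\qquad R_\sigma=1-(Lf_\sigma)(1).
\end{equation}
We solve the first equation on the ray $y=\rho e^{-i\pi/4}$, where both $1/|1-y|$ and $|y|/|1-y|$ are at most $\sqrt2$. In the supremum norm, $\|L\|=\mu\equiv\mu_1(1)\approx0.2092$. The equation is a contraction, since $\sqrt2\mu<1$. At $\sigma=0$ it gives $1+\mu\|f_0\|\leq(1-\mu/\sqrt2)^{-1}$. Subtracting the equations for $f_\sigma$ and $f_0$, we find
\begin{equation}
\|f_\sigma-f_0\|\leq\frac{\sigma/\sqrt2}{(1-\sqrt2\mu)(1-\mu/\sqrt2)}<1.18\,\sigma.
\end{equation}

The point $y=1$ is within an angle $\pi/3$ of the ray, so $(Lf)(1)$ can be computed along it. The argument $z$ of $Q_1$ then satisfies $|z|^2=\rho^2+\rho^{-2}\geq2$. The series $Q_1(z)=\sum_{j\geq1}z^{-2j}/(2j+1)$ gives $|Q_1(z)|\leq1/(2|z|^2)$, whence
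\begin{equation}
|(Lf)(1)|\leq\frac{2\|f\|}{\sqrt3\pi}\int_0^\infty\frac{d\rho}{1+\rho^4}=\frac{\|f\|}{\sqrt6}.
\end{equation}
It follows that $|R_\sigma-R_0|<0.49\,\sigma<0.6\,\sigma|R_0|$. Inserting this in Eq.~(\ref{Wsig}), we obtain
\begin{equation}\label{bound}
\frac{\Gamma}{\Gamma_0}=\frac{1+\sigma^2}{(1-\sigma^2)^4}\Big(\frac{1+\beta_\sigma\sigma}{1-\sigma}\Big)^2,\qquad|\beta_\sigma|<0.6.
\end{equation}
The right-hand side exceeds one for every $0<\sigma<1$. For $\delta<E_F$, the decay into free atoms is of lower order in the density. Hence, for $a_-=b=0$, the low-density limit of the longest lifetime on the whole BEC side is $1/\Gamma_0$, with $\Gamma_0=4.37\times10^{-3}(k_Fa_+)^6E_F$.

\section{Summary}\label{sec_sum}

We have derived the leading low-density decay rate of the repulsive polaron near an OFR. The non-monotonic lifetime predicted in Ref.~\cite{deng} survives beyond the ladder approximation. However, the closed channel shuts only at $\delta=E_++E_F$, with a sixth-power law, and the maximum is a broad plateau set by three-body recombination. Its height follows from an exact polynomial formula for the multichannel recombination rate. The derivation of that formula uses only the symmetry of $\A$ and $\C$, the positivity of $\A$, and the absence of the Efimov effect, so it also applies to other equal-mass mixtures with degenerate coupled channels.

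We have shown that the maximum is local for the Hamiltonian of Ref.~\cite{deng}, and global when in addition $a_-=0$. The results assume $k_Fa_+\ll1$, zero temperature and an impurity at rest. They do not give the rate at the density $5\times10^{13}\,{\rm cm}^{-3}$ of Ref.~\cite{deng}, where $k_Fa_+\approx1.4$, or the damping of Rabi oscillations at finite temperature. They do fix the dilute limit that a theory of the strongly coupled regime should reproduce.

\end{document}
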